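\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Wd}{W^{\dagger}\Omega}
\newcommand{\Hb}{\overline{H}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[Infiniteness for non-affine varieties]{On integral overconvergent de Rham--Witt cohomology modulo torsion of non-affine varieties}
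\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first integral overconvergent de Rham--Witt cohomology modulo torsion of an arbitrary smooth variety over a perfect field of positive characteristic. If the ring of global functions is finitely generated, this module is finitely generated exactly when the spectrum of that ring has trivial Albanese variety. In higher degrees we bound the divisible part by slopes, and we show that the formula of degree one does not extend.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$, $K=W[1/p]$. The overconvergent de Rham--Witt complex of Davis--Langer--Zink \cite{DLZ} attaches to a smooth variety $X$ over $k$ modules $H^i(X,\Wd^\bullet_X)$ over $W$ which become the rigid cohomology groups after inverting $p$. Hence
\[ \Hb^i(X):=H^i(X,\Wd^\bullet_X)/(\text{torsion}) \]
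is a canonical $W$-submodule of the finite dimensional space $H^i_\rig(X/K)$. For projective $X$ it is the crystalline lattice \cite{LZ15}.

Ertl and Shiho \cite{ESh} discovered that it need not be a lattice. Over every $k$ they found affine curves for which $\Hb^1$ is not finitely generated, and they conjectured that this happens for an affine curve exactly when the genus is positive. From their curves they also derived some higher dimensional and non-affine examples. Caro and D'Addezio \cite{CD} have since settled the affine case in all degrees, and with it the conjecture: for affine $X$, the divisible part of $\Hb^i(X)$ is the part of slopes $<i$ of $H^i_\rig(X/K)$.

Outside the affine case, the slopes no longer decide the question. For instance, removing from an abelian surface either a point or a geometrically irreducible curve leaves $H^1_\rig$ unchanged, but we will see that $\Hb^1$ is finitely generated in the first case and not in the second. Our main result determines $\Hb^1(X)$ for every smooth variety. The rational point in the statement is harmless, because $\Hb^1$ commutes with finite extensions of $k$.

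\begin{theorem}[= Theorem \ref{main}]\label{intro1}
Let $X$ be a smooth variety over $k$ with a rational point, let $A$ be its Albanese variety, and let $b_1=\dim H^1_\rig(X/K)$.
\begin{enumerate}
\item We have $\Hb^1(X)\cong K^h\oplus W^{b_1-h}$, where $h$ is the rank of the kernel of
\[ H^1(A,W\cO_A)\longrightarrow H^1(X,W\cO_X). \]
So $\Hb^1(X)$ is finitely generated if and only if this map is injective.
\item Let $g$ and $f$ be the dimension and the $p$-rank of the Albanese variety of $\Spec\Gamma(X,\cO_X)$. Then $h\geq 2g-f$. Equality holds if the $k$-algebra $\Gamma(X,\cO_X)$ is finitely generated, or more generally if $\Gamma(X,\cO_X)^T$ is finitely generated for some action of a torus $T$ on $X$.
\end{enumerate}
\end{theorem}

The hypothesis for equality in (ii) holds for all surfaces and for all varieties which are proper over an affine variety. For such $X$, the module $\Hb^1(X)$ fails to be finitely generated precisely when some non-constant morphism from $X$ to an abelian variety factors through an affine scheme. We do not know whether equality in (ii) always holds.

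In arbitrary degree we have the following bounds. For $q=0$ they reduce to the theorem of Caro--D'Addezio, from which the upper bound is deduced by a covering argument.

\begin{theorem}[= Theorem \ref{bounds}]\label{intro2}
Let $X$ be a smooth variety of dimension $d$ and of coherent cohomological dimension $q$. The divisible part of $\Hb^i(X)$ contains the part of slopes $<i-q$ of $H^i_\rig(X/K)$, and it is contained in the part of slopes $<\min(i,d)$.
\end{theorem}

The bounds agree for $i=d+q$. They also give an analogue of the Ertl--Shiho infiniteness in every dimension (Corollary \ref{nonproper}). We do not determine the divisible part in the range between the bounds. The affine case, the projective case, degree $1$ and degree $d+q$ all obey a single formula in terms of truncated de Rham--Witt complexes, but we show that this formula fails for $\Hb^2$ of a surface (Proposition \ref{counter}).

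\subsection*{Conventions}

A variety is a separated, geometrically integral $k$-scheme of finite type. We write $M_\Q=M\otimes\Q$, $H^i_\dagger(X)=H^i(X,\Wd^\bullet_X)$, $H^i_\crys(X)=H^i(X,W\Omega^\bullet_X)$ and $H^i_\rig(X)=H^i_\rig(X/K)$. The absolute Frobenius acts on these groups by an operator $\varphi$, which is $p^rF$ on forms of degree $r$. If $M$ is an $F$-isocrystal over $k$, then $M^{<\lambda}$ is its part of slopes $<\lambda$. The coherent cohomological dimension of $X$ is the least $q$ such that all coherent sheaves on $X$ have vanishing cohomology in degrees $>q$.

\section{Overconvergent de Rham--Witt cohomology and slopes}

This section collects the results which we quote, and reviews the affine case. Here $X$ may be any smooth separated $k$-scheme of finite type. Besides the relations $FV=VF=p$, $FdV=d$ and $dF=pFd$, we use the following properties of the de Rham--Witt complex.

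\begin{fact}[\cite{I}, \cite{IR}]\label{dRW}\leavevmode
\begin{enumerate}
\item Multiplication by $p^m$ on $W_{n+m}\Omega^r_X$ factors through an injection $W_n\Omega^r_X\to W_{n+m}\Omega^r_X$, and $W\Omega^r_X$ is $p$-torsion free. The kernel of $W_{n+1}\Omega^r_X\to W_n\Omega^r_X$ is a locally free $\cO_X$-module of finite rank \cite[I.3.4, I.3.9]{I}.
\item $F$ lifts the inverse Cartier operator, the kernel of $F^n\colon W_{n+1}\Omega^r_X\to\Omega^r_X$ is $VW_n\Omega^r_X$, and $F$ is bijective on the closed forms in $W\Omega^r_X$ \cite[I.3.3, I.3.11, I.3.21]{I}.
\item $F^n$ induces an isomorphism $W_n\Omega^r_X\cong\mathcal H^r(W_n\Omega^\bullet_X)$ \cite[III.1.4]{IR}.
\item If $X$ is projective, then $H^i_\crys(X)_\Q^{<1}\to H^i(X,W\cO_X)_\Q$ is bijective, and $H^1(X,W\cO_X)$ is free of finite rank over $W$ \cite[II.3.5, II.2.19]{I}.
\end{enumerate}
\end{fact}

On any $k$-scheme $Y$ the maps $H^0(Y,W_{n+1}\cO_Y)\to H^0(Y,W_n\cO_Y)$ are surjective, and so
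\begin{equation}\label{lim}
H^1(Y,W\cO_Y)=\varprojlim_n H^1(Y,W_n\cO_Y).
\end{equation}

\begin{fact}\label{oc}\leavevmode
\begin{enumerate}
\item $\Wd^\bullet_X$ is a differential graded subalgebra of $W\Omega^\bullet_X$, functorial in $X$, stable under $F$ and $V$, and containing the Teichm\"uller lifts. Its terms have no higher cohomology on affine opens \cite{DLZ}. The groups $H^i_\dagger(X)$ commute with finite extensions of $k$.
\item There is a natural isomorphism $H^i_\dagger(X)_\Q\cong H^i_\rig(X)$; see \cite{DLZ} for quasi-projective $X$ and \cite{La} in general. If $X$ is projective, then $H^i_\dagger(X)=H^i_\crys(X)$ \cite{LZ15}.
\item If $X$ is affine, the map from the integral Monsky--Washnitzer complex to $\Gamma(X,\Wd^\bullet_X)$ defined by a Frobenius lift is a quasi-isomorphism \cite{ESp}.
\item $H^i_\rig(X)$ is a finite dimensional $F$-isocrystal with slopes $\geq0$. For a dense open $U\subset X$, the map $H^i_\rig(X)^{<1}\to H^i_\rig(U)^{<1}$ is bijective. Pullback along a finite \'etale covering of an affine $X$ is injective on $H^i_\rig$ \cite{B97}, \cite{CLS}.
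\end{enumerate}
\end{fact}

The Monsky--Washnitzer complex modulo $p^n$ is the de Rham complex of a lift over $W_n(k)$, which maps quasi-isomorphically to $W_n\Omega^\bullet_X$ \cite[II.1.4]{I}. So by Fact \ref{oc}(iii), $\Wd^\bullet_X/p^n\to W_n\Omega^\bullet_X$ is a quasi-isomorphism for every $X$, and we get an exact sequence
\begin{equation}\label{bock}
H^i_\dagger(X)\xrightarrow{p^n}H^i_\dagger(X)\to H^i(X,W_n\Omega^\bullet_X)\xrightarrow{\partial}H^{i+1}_\dagger(X)\xrightarrow{p^n}H^{i+1}_\dagger(X).
\end{equation}

The divisible part of $\Hb^i(X)$ is
\[ D^i(X):=\bigcap_n p^n\Hb^i(X). \]
It is the largest $K$-subspace of $H^i_\rig(X)$ contained in $\Hb^i(X)$. It is a sub-$F$-isocrystal, functorial in $X$. Over the complete discrete valuation ring $W$, a torsion free module of finite rank without nonzero divisible submodules is free. Hence $\Hb^i(X)/D^i(X)$ is a lattice in $H^i_\rig(X)/D^i(X)$, and
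\begin{equation}\label{structure}
\Hb^i(X)\cong K^h\oplus W^{b_i-h},\qquad h=\dim D^i(X),\quad b_i=\dim H^i_\rig(X).
\end{equation}

For $r\geq1$ we consider the sub-$F$-isocrystal
\[ P^i_r(X):=\Ker\bigl(H^i_\rig(X)\to H^i(X,W\Omega^{<r}_X)_\Q\bigr), \]
where $W\Omega^{<r}_X$ is the naive truncation. The next lemma is a version for arbitrary $X$ of the divided Frobenius argument of \cite{CD}.

\begin{lemma}\label{lower}
We have $P^i_r(X)^{<r}\subset D^i(X)$.
\end{lemma}

\begin{proof}
Let $x\in P^i_r(X)^{<r}$. After multiplying by a power of $p$, we may lift $x$ to $\tilde x\in H^i_\dagger(X)$ whose image in $H^i_\crys(X)$ comes from $H^i(X,W\Omega^{\geq r}_X)$. The map $\varphi^m\colon W\Omega^{\geq r}_X\to W_{rm}\Omega^\bullet_X$ is zero, so $\varphi^m\tilde x\in p^{rm}H^i_\dagger(X)$ by \eqref{bock}. Thus the image of $x$ in $H^i_\rig(X)/D^i(X)$ has a bounded orbit under $p^{-r}\varphi$. Since it lies in the part of slopes $<r$, it is zero.
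\end{proof}

The description of $D^i$ in the next proposition is the theorem of Caro--D'Addezio. We include a proof, since the rest of the article depends on it.

\begin{proposition}[\cite{CD}]\label{affine}
If $X$ is affine, then $H^i_\rig(X)$ has slopes $\leq i$ and $D^i(X)=H^i_\rig(X)^{<i}$.
\end{proposition}

\begin{proof}
As $H^i(X,W\Omega^{<i}_X)=0$, Lemma \ref{lower} gives $H^i_\rig(X)^{<i}\subset D^i(X)$. Let $M\subset H^i_\rig(X)$ be a sub-$F$-isocrystal with a single slope $\lambda\geq i$. We must show that $M=0$ if $\lambda>i$ or if $M\subset D^i(X)$.

\medskip\noindent\textbf{Step 1.}
The operator $p^{-i}\varphi$ preserves a lattice in $M$. After scaling the lattice, we may represent a basis of it by a column vector $\omega$ of closed forms in $\Gamma(X,\Wd^i_X)$ such that
\[ F\omega-G\omega=d\eta, \]
where $G$ is a matrix over $W$ and $\eta$ is a vector of overconvergent forms. Put $\theta=\sum_{j\geq0}(VG)^jV\eta$.

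We check that $\theta$ is overconvergent. By definition \cite{DLZ}, overconvergent forms on $X$ are the images of those on an ambient affine space. There, a sum of basic Witt differentials with coefficients $\xi$ and weights $\kappa$ is overconvergent if $\gamma_\epsilon=\inf(\operatorname{ord}_V\xi-\epsilon|\kappa|)>-\infty$ for some $\epsilon>0$. The operator $V$ raises $\operatorname{ord}_V\xi$ and divides $\kappa$ by $p$ \cite[Proposition 2.5]{LZ04}. So neither $V$ nor $G$ decreases $\gamma_\epsilon$, which proves the claim.

From $\theta=V\eta+VG\theta$ we get $Fd\theta=d\eta+Gd\theta$. Replacing $\omega$ by $\omega-d\theta$, we may therefore assume that $F\omega=G\omega$.

\medskip\noindent\textbf{Step 2.}
By Fact \ref{dRW}(ii) the operator $F^{-1}$ is defined on closed forms in $W\Omega^i_X$, and it satisfies $F^{-1}d=dV$. If $\lambda>i$, then $F^j\omega=G_j\omega$ with matrices $G_j$ tending to $0$. So $\omega=F^{-j}G_j\omega$ is infinitely $p$-divisible, and $\omega=0$.

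If $M\subset D^i(X)$, then for each $n$ we can write $p^m\omega=p^{m+n}\omega'+d\eta'$ for some $m$ and some closed $\omega'$. Applying $(F^{-1}G)^{m+n}$, which fixes $\omega$, we find
\[ p^m\omega=p^{m+n}(F^{-1}G)^{m+n}\omega'+d(VG)^{m+n}\eta'. \]
The right hand side vanishes in $W_{m+n}\Omega^i_X$. By Fact \ref{dRW}(i), $\omega$ vanishes in $W_n\Omega^i_X$. As $n$ is arbitrary, again $\omega=0$.
\end{proof}

\section{Albanese varieties}

In this section $X$ is a smooth variety with a fixed rational point, and $\alpha\colon X\to A$ is the universal pointed morphism to an abelian variety. It commutes with finite extensions of $k$.

We recall some standard properties of the first crystalline cohomology. On an abelian variety its classes are primitive, so that $(u+v)^*=u^*+v^*$ for morphisms $u,v$ into the abelian variety. By Poincar\'e reducibility, $H^1_\rig$ is therefore an exact functor on abelian varieties up to isogeny, and so is $H^1(-,W\cO)_\Q$. The slopes lie in $[0,1]$, and the multiplicity of the slope $1$ is the $p$-rank. If $X$ is projective, then $\alpha^*$ is bijective on $H^1_\rig$ \cite[II.3.11.2]{I}. The following variant for open varieties is well known (compare \cite{ABV}).

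\begin{lemma}\label{alb}
The map $\alpha^*\colon H^1_\rig(A)^{<1}\to H^1_\rig(X)^{<1}$ is bijective.
\end{lemma}

\begin{proof}
We may enlarge $k$ by finite extensions. Since $\alpha(X)$ generates $A$, there are finitely many smooth curves $Z_j\to X$ such that the Jacobians of their compactifications $\overline Z_j$ generate $A$. Then $H^1_\rig(A)^{<1}$ injects into $\bigoplus H^1_\rig(\overline Z_j)^{<1}=\bigoplus H^1_\rig(Z_j)^{<1}$. So $\alpha^*$ is injective.

For surjectivity, de Jong's theorem \cite[Theorem 4.1]{dJ} gives a dense affine open $U\subset X$ and a finite \'etale covering $U'\to U$, say of degree $n$, with $U'$ open in a smooth projective variety. Let $c\colon U'\to J$ be the restriction of the Albanese morphism of that variety. Given $x\in H^1_\rig(X)^{<1}$, Fact \ref{oc}(iv) provides $y\in H^1_\rig(J)^{<1}$ with $x|_{U'}=c^*y$.

Let $U''\to U$ be a Galois closure, and let $\tau_1,\dots,\tau_n\colon U''\to U'$ be the $U$-morphisms. The sum $\sum c\tau_j$ descends to $U$, and by Weil's extension theorem it extends to a morphism $u\colon X\to J$. The classes $u^*y$ and $nx$ agree on $U''$, hence on $X$ by Fact \ref{oc}(iv). Since $u$ factors through $\alpha$, the class $x$ is in the image of $\alpha^*$.
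\end{proof}

Put $X^\aff=\Spec\Gamma(X,\cO_X)$. This scheme need not be of finite type, so we construct its Albanese variety directly. Consider the homomorphisms $u\colon A\to A'$ of abelian varieties for which $u\alpha$ factors through an affine scheme, or equivalently through $X^\aff$. This class is closed under finite products, so it has a member with smallest kernel $H$. Put $B=A/H$.

As $X\to X^\aff$ is schematically dominant, $X\to B$ factors uniquely through $X^\aff$, and $X^\aff\to B$ is the universal pointed morphism to an abelian variety. By Galois descent, $B$ commutes with finite extensions of $k$. We compare it with the finite free $W$-module
\[ N:=\Ker\bigl(\alpha^*\colon H^1(A,W\cO_A)\to H^1(X,W\cO_X)\bigr). \]

\begin{proposition}\label{kernel}
Inside $H^1(A,W\cO_A)_\Q$ we have $H^1(B,W\cO_B)_\Q\subset N_\Q$. Equality holds if a torus $T$, possibly trivial, acts on $X$ so that $R:=\Gamma(X,\cO_X)^T$ is a finitely generated $k$-algebra.
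\end{proposition}

\begin{proof}
The inclusion follows from \eqref{lim}, because $H^1(X^\aff,W_n\cO)=0$ for all $n$. For the equality, we first replace $X$ by a scheme which is proper over $S:=\Spec R$.

\medskip\noindent\textbf{Step 1.}
Morphisms from a torus to $A$ are constant, so the natural morphism $\pi\colon X\to S\times A$ is $T$-invariant. Let $\cB=(\pi_*\cO_X)^T$. It is a quasi-coherent algebra on $S\times A$, and as a module it is a direct summand of $\pi_*\cO_X$. Let $\cC\subset\cB$ be the integral closure of $\cO_{S\times A}$.

The sheaf $\cC$ is coherent, because the integral closure of a finitely generated $k$-subalgebra of $k(X)$ in the finitely generated field $k(X)$ is finite over that subalgebra. Hence $Y:=\Spec_{S\times A}\cC$ is projective over $S$, and $\alpha$ factors as $X\to Y\to A$. The inclusions $R\subset H^0(\cC)\subset H^0(\cB)=R$ are equalities.

\medskip\noindent\textbf{Step 2.}
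Put
\[ Q_n=\Ker\bigl(H^1(Y,W_n\cO_Y)\to H^1(X,W_n\cO_X)\bigr). \]
The Frobenius endomorphism $F$ of $W_n\cO$ acts on $Q_n$. We claim that $Q_n$ has no nonzero $F$-stable $W$-submodule of finite length.

First let $n=1$. The maps $H^1(\cB)\to H^1(\pi_*\cO_X)\to H^1(X,\cO_X)$ are injective, by Step 1 and by the Leray spectral sequence. Since $H^0(\cC)=H^0(\cB)$, we obtain
\[ Q_1=\Ker\bigl(H^1(\cC)\to H^1(\cB)\bigr)=H^0(\cB/\cC), \]
with $F$ induced by the $p$-th power map of $\cB$. A section $u$ lying in an $F$-stable subspace of finite dimension satisfies a relation $F^mu=\sum_{j<m}c_jF^ju$ with $c_j\in k$. A local lift $\tilde u\in\cB$ of $u$ then satisfies
\[ \tilde u^{p^m}-\sum_{j<m}c_j\tilde u^{p^j}\in\cC. \]
So $\tilde u$ is integral over $\cC$. It therefore lies in $\cC$, and $u=0$.

For $n>1$ we use the sequence $0\to\cO\xrightarrow{V^{n-1}}W_n\cO\to W_{n-1}\cO\to0$, which remains exact on global sections over $X$ and over $Y$. It yields an exact sequence $0\to Q_1\to Q_n\to Q_{n-1}$. The maps commute with $F$ and are semilinear for automorphisms of $W$. The claim follows by induction.

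The image of $N$ in $H^1(Y,W_n\cO_Y)$ is an $F$-stable submodule of $Q_n$ of finite length, so it is zero. By \eqref{lim}, $N$ maps to zero in $H^1(Y,W\cO_Y)$.

\medskip\noindent\textbf{Step 3.}
Let $A_0\subset A_{\overline k}$ be the abelian subvariety generated by the images of the Jacobians of all smooth projective curves mapping to $Y_{\overline k}$. Finitely many curves $Z_j$ suffice. After a finite extension of $k$, they are defined over $k$ and have rational points. Put $A'=A/A_0$.

The morphism $Y\to A'$ contracts every complete curve. So it has finite image on each closed fibre of the projective morphism $Y\to S$. Hence the image of $Y$ in $S\times A'$ is finite over $S$, and in particular affine. Thus $X\to A'$ factors through an affine scheme, and $A\to A'$ factors through $B$. Finally, the sequence
\[ H^1(A',W\cO_{A'})_\Q\to H^1(A,W\cO_A)_\Q\to\bigoplus_jH^1(Z_j,W\cO_{Z_j})_\Q \]
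is exact, and the second map kills $N_\Q$ by Step 2. So $N_\Q\subset H^1(B,W\cO_B)_\Q$.
\end{proof}

\section{Infiniteness}

We begin with the slope bounds, because the upper bound is needed in degree one.

\begin{theorem}\label{bounds}
Let $X$ be a smooth variety of dimension $d$ and of coherent cohomological dimension $q$. Then, for every $i$,
\[ H^i_\rig(X)^{<i-q}\subset D^i(X)\subset H^i_\rig(X)^{<\min(i,d)}. \]
\end{theorem}

\begin{proof}
For the first inclusion we may assume $i>q$. By Fact \ref{dRW}(i), the groups $H^s(X,W_n\Omega^r_X)$ vanish for $s>q$, and for $s=q$ their transition maps are surjective. Hence $H^s(X,W\Omega^r_X)=0$ for $s>q$. So $H^i(X,W\Omega^{<i-q}_X)=0$, and Lemma \ref{lower} applies.

Choose a finite affine open covering $\{U_j\}$ of $X$. By Fact \ref{oc}(i), the total complex $\check C(\Wd^\bullet)$ of the alternating \v Cech double complex computes $H^*_\dagger(X)$. It gives a spectral sequence of $F$-isocrystals
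\[ E_1^{s,t}=\prod_{j_0<\dots<j_s}H^t_\rig(U_{j_0}\cap\dots\cap U_{j_s})\Longrightarrow H^{s+t}_\rig(X). \]
By Proposition \ref{affine}, $E_1^{s,t}$ has slopes $\leq t$. So the kernel of $H^i_\rig(X)\to\prod H^i_\rig(U_j)$ has slopes $\leq i-1$. This map sends $D^i(X)$ into $\prod D^i(U_j)$, which has slopes $<i$. Hence $D^i(X)$ has slopes $<i$.

For affine open $U\subset X$, let $L(U)$ be the lattice $\Hb^d(U)/D^d(U)$. Forms of top degree are closed, so we have surjections $\Gamma(U,\Wd^d_X)\to L(U)$. They define a $\varphi$-equivariant surjection of complexes $\check C(\Wd^\bullet)\to\check C(L)[-d]$. The rational \v Cech spectral sequence of its kernel involves only the groups $H^t_\rig(U)$ with $t<d$ and the groups $D^d(U)$, all of slopes $<d$. Hence the kernel of
\[ H^i_\rig(X)\to H^{i-d}(\check C(L))_\Q \]
has slopes $<d$. It contains $D^i(X)$, because the map sends $\Hb^i(X)$ into a finitely generated $W$-module.
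\end{proof}

In general, divisibility modulo torsion is difficult to detect, because the torsion is large. In degree one we can describe all torsion classes.

\begin{lemma}\label{torsion}
Let $X$ be a smooth variety. Every torsion element of $H^1_\dagger(X)$ is the class of a global closed form $F^mdw$ with $w\in\Gamma(X,W^\dagger\cO_X)$. In particular, it maps to zero in $H^1(X,W\cO_X)$.
\end{lemma}

\begin{proof}
Suppose $p^mt=0$. By \eqref{bock}, $t=\partial u$ for some $u\in H^0(X,W_m\Omega^\bullet_X)$. By Fact \ref{dRW}(iii), $u$ is the image of $F^mw$ for some $w=\sum_{j<m}V^j[f_j]$ with $f_j\in\Gamma(X,\cO_X)$. Now $F^mw$ is a global section of $W^\dagger\cO_X$, and $dF^mw=p^mF^mdw$. By the definition of the connecting map, $\partial u$ is the class of $F^mdw$. It comes from $H^1(X,\Wd^{\geq1}_X)$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{main}
For every smooth variety $X$ over $k$ we have
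\begin{equation}\label{degone}
D^1(X)=\Ker\bigl(H^1_\rig(X)^{<1}\to H^1(X,W\cO_X)_\Q\bigr).
\end{equation}
Suppose that $X$ has a rational point, and let $N$ and $B$ be as in Section 2.
\begin{enumerate}
\item There is a canonical isomorphism $D^1(X)\cong N_\Q$. So $\Hb^1(X)\cong K^h\oplus W^{b_1-h}$ with $h=\operatorname{rank}N$, and this module is finitely generated if and only if $N=0$.
\item If $B$ has dimension $g$ and $p$-rank $f$, then $h\geq2g-f$. If $\Gamma(X,\cO_X)^T$ is finitely generated for some action of a torus $T$, possibly trivial, then $D^1(X)\cong H^1_\rig(B)^{<1}$ and $h=2g-f$. In that case $\Hb^1(X)$ is finitely generated if and only if $B=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The right hand side of \eqref{degone} is $P^1_1(X)^{<1}$, which lies in $D^1(X)$ by Lemma \ref{lower}. Conversely, let $x\in D^1(X)$. By Theorem \ref{bounds}, $x\in H^1_\rig(X)^{<1}$. Choose a lift $\tilde x\in H^1_\dagger(X)$. For each $n$ we can write $\tilde x=p^ny+t$ with $t$ torsion. By Lemma \ref{torsion}, $\tilde x$ maps to zero in $H^1(X,W_n\cO_X)$. By \eqref{lim}, it maps to zero in $H^1(X,W\cO_X)$. This proves \eqref{degone}.

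Fact \ref{dRW}(iv), Fact \ref{oc}(ii) and Lemma \ref{alb} give isomorphisms
\[ H^1(A,W\cO_A)_\Q\xleftarrow{\ \sim\ }H^1_\rig(A)^{<1}\xrightarrow{\ \sim\ }H^1_\rig(X)^{<1}, \]
compatible with the maps to $H^1(X,W\cO_X)_\Q$. So \eqref{degone} identifies $D^1(X)$ with $N_\Q$. Since $N$ is free, (i) follows from \eqref{structure}. Part (ii) follows from (i) and Proposition \ref{kernel}, because $H^1(B,W\cO_B)_\Q\cong H^1_\rig(B)^{<1}$ has dimension $2g-f\geq g$.
\end{proof}

The ring $\Gamma(X,\cO_X)$ is finitely generated if $X$ is proper over an affine variety. By a theorem of Zariski it is also finitely generated if $\dim X\leq2$; see \cite[\S6]{Sch} for arbitrary ground fields. For an affine curve, $B$ is the Jacobian of the compactification, and we recover the statement conjectured in \cite{ESh}. Here are some further cases.

\begin{corollary}\label{examples}
Let $X$ be a smooth variety over $k$.
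\begin{enumerate}
\item $H^1_\dagger(X)$ itself is finitely generated if and only if $\Gamma(X,\cO_X)=k$.
\item If $X$ is open in an abelian variety $A$, then $\Hb^1(X)$ is finitely generated if and only if $A\setminus X$ contains no divisor.
\item If $X$ is a torsor under a torus over a smooth proper variety, then $\Hb^1(X)$ is finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
We may enlarge $k$ by finite extensions.

(i) By \eqref{bock}, the $p$-torsion of $H^1_\dagger(X)$ is $\Gamma(X,\cO_X)^p/k$. This space has infinite dimension if $\Gamma(X,\cO_X)\neq k$. Otherwise $H^1_\dagger(X)=\Hb^1(X)$ and $B=0$, so Theorem \ref{main}(ii) applies.

(ii) If $A\setminus X$ contains no divisor, then $\Gamma(X,\cO_X)=k$. Suppose that it contains an effective divisor $Z\neq0$. The linear system $|2Z|$ has no base points, and the morphism it defines factors through a finite morphism on a nonzero quotient $A'$ of $A$ \cite[\S6]{Mu}. So $A\setminus Z$ is the inverse image of an affine open of $A'$. Hence $B\neq0$, and $h\geq2g-f>0$.

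(iii) Here $\Gamma(X,\cO_X)^T=k$. In the proof of Proposition \ref{kernel} we then have $S=\Spec k$, so $X\to A'$ is constant. Thus $A'=0$ and $N=0$.
\end{proof}

\begin{remark}
Part (iii) applies to the punctured cone over a projective curve of any genus. So quasi-affine varieties already behave differently from affine ones. It also applies to varieties of the kind used by Rees against Zariski's form of Hilbert's fourteenth problem. Take the $\mathbf G_m^2$-torsor over an elliptic curve given by an ample line bundle and a non-torsion line bundle of degree $0$. Its ring of functions is not finitely generated, since the monoid of weights occurring in it is $\{(0,0)\}\cup(\mathbf Z_{>0}\times\mathbf Z)$.
\end{remark}

Finite generation enters the proof of Proposition \ref{kernel} through the finiteness of $Y\to S\times A$. We have not been able to avoid it, but we expect the following.

\begin{conjecture}
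The equality $h=2g-f$ holds for every smooth variety with a rational point.
\end{conjecture}

We turn to higher degrees. For $d=1$, the condition in part (ii) below says that the genus is positive.

\begin{corollary}\label{nonproper}
Let $X$ be a smooth variety of dimension $d$ which is not proper.
\begin{enumerate}
\item We have $H^d_\rig(X)^{<1}\subset D^d(X)$ and $D^{2d-1}(X)=H^{2d-1}_\rig(X)^{<d}$.
\item If $X$ is open in a smooth projective variety $\overline X$ with $H^d(\overline X,W\cO_{\overline X})_\Q\neq0$, then $\Hb^d(X)$ is not finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lichtenbaum's theorem \cite{Kl}, $X$ has coherent cohomological dimension at most $d-1$. So (i) follows from Theorem \ref{bounds}. In (ii), $H^d_\rig(X)^{<1}\cong H^d(\overline X,W\cO_{\overline X})_\Q$ by Facts \ref{dRW}(iv) and \ref{oc}.
\end{proof}

It is natural to ask whether Lemma \ref{lower} accounts for all divisible classes, that is, whether
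\begin{equation}\label{guess}
D^i(X)=\sum_{r\geq1}P^i_r(X)^{<r}.
\end{equation}
The proofs above show that this holds if $X$ is affine or projective, if $i=1$, and if $i=d+q$. For a surface, they determine $D^*(X)$ except for the slopes in $[1,2)$ of $H^2_\rig(X)$. In that range \eqref{guess} can fail.

\begin{proposition}\label{counter}
Let $E$ be a supersingular elliptic curve over $k$, let $U=E\setminus\{0\}$ and let $X=E\times U$. Then $\dim D^2(X)\geq4$, but the right hand side of \eqref{guess} is zero for $i=2$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
By the Gysin sequence, $H^1_\rig(U)=H^1_\rig(E)$, and $H^2_\rig(X)$ is the quotient of $H^2_\rig(E\times E)$ by the class of $E\times\{0\}$. The K\"unneth formula for $E\times E$ thus gives
\[ H^2_\rig(X)=H^2_\rig(E)\oplus\bigl(H^1_\rig(E)\otimes H^1_\rig(U)\bigr), \]
which has the single slope $1$. By Proposition \ref{affine}, $D^1(U)=H^1_\rig(U)$. Cup products are defined on $H^*_\dagger$, so the second summand lies in $D^2(X)$. It has dimension $4$. Since $P^2_1(X)^{<1}=0$ and $P^2_r(X)\subset P^2_2(X)$ for $r\geq2$, it remains to prove that $P^2_2(X)=0$.

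\medskip\noindent\textbf{Step 2.}
We show that $H^2_\rig(X)\to H^2_\crys(X)_\Q$ is injective. The groups $H^*_\crys(E)$ are finite free over $W$. So the crystalline K\"unneth formula \cite[V.4.2]{B74} gives $H^*_\crys(X)=H^*_\crys(E)\otimes_WH^*_\crys(U)$. It therefore suffices to see that $H^1_\crys(E)_\Q\to H^1_\crys(U)_\Q$ is injective. This is a special case of the injectivity in degree one proved in \cite{CD}, and it can be checked directly as follows.

By Fact \ref{dRW}(i) and (iii), $\mathcal H^1(W_n\Omega^\bullet_E)$ has no nonzero section supported at a point. So the kernel of $H^1(E,W_n\Omega^\bullet_E)\to H^1(U,W_n\Omega^\bullet_U)$ lies in $H^1(E,\mathcal H^0(W_n\Omega^\bullet_E))\cong H^1(E,W_n\cO_E)$, which has length $n$. The source is $H^1_\crys(E)/p^n$, of length $2n$. Hence the image of $H^1_\crys(E)$ in $H^1_\crys(U)$ has infinite length, and the rational map is nonzero. Its source is a simple $F$-isocrystal, so it is injective.

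\medskip\noindent\textbf{Step 3.}
We show that $M:=H^0(X,W\Omega^2_X)$ is zero. As $E$ is supersingular, the Cartier operator $C$ vanishes on $H^0(E,\Omega^1_E)$. Being multiplicative, it vanishes on $H^0(X,\Omega^2_X)=H^0(E,\Omega^1_E)\otimes H^0(U,\Omega^1_U)$. Let $\omega\in M$, and denote images in $\Omega^2_X$ by a bar. Then
\[ \overline{F^n\omega}=C\bigl(\overline{F^{n+1}\omega}\bigr)=0\qquad(n\geq0). \]
By Fact \ref{dRW}(ii), the image of $\omega$ in $W_{n+1}\Omega^2_X$ is a section of $VW_n\Omega^2_X$. This sheaf equals $pW_{n+1}\Omega^2_X$, because $F$ is surjective in top degree. By Fact \ref{dRW}(i), the image of $\omega$ is therefore $p$ times a unique global section of $W_n\Omega^2_X$, and these sections are compatible. Hence $M=pM$, and so $M=0$.

It follows that $H^2_\crys(X)\to H^2(X,W\Omega^{<2}_X)$ is injective. Together with Step 2, this gives $P^2_2(X)=0$.
\end{proof}

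\end{document}
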